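# Instance-Optimal Adaptive Estimation of Sparse Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately a given signal can be estimated by adaptive sensing in Gaussian noise under a fixed effort budget. For each signal in $\mathbb R^N$ and each $q\ge1$, the least mean $q$th-power error is characterized by a scalar optimal stopping problem whose prior is the empirical distribution of the entries. A single policy, given no information about the signal, attains this value to within a factor $1+\epsilon$ and an additive remainder. Conversely, no effort allocation policy improves on the value by more than such a factor and remainder, even if it is fully sequential and knows the signal up to the order of its entries. For squared error and bounded amplitudes, both remainders are polylogarithmic in $N$ at every sparsity level. The same policy is asymptotically Bayes optimal for i.i.d. priors and asymptotically minimax over sparse classes, with the exact constant, among all policies that make adaptive linear measurements.

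**Index Terms.** Adaptive sensing, sparse signals, resource allocation, compound decisions, instance optimality.

## I. Introduction

An adaptive sensor chooses each measurement in the light of earlier ones. When the signal is sparse, effort can be withdrawn from components that appear to be zero and spent on the others [1]–[6].

Building on [2]–[4], Wei and Hero [1] bounded the error of the optimal two-stage policy for a known Bernoulli–Gaussian prior. They left open the analysis of more stages, and asked for limits on adaptive sensing sharper than those of an oracle that knows the support. Behind both problems is a more general one. What is the smallest error that adaptivity permits for a given signal, and can it be reached without knowing the sparsity or the amplitudes?

Existing results answer parts of this question. Arias-Castro, Candès and Davenport [7] bounded the worst-case squared error of adaptive linear sensing over sparse vectors from below, sharply up to a constant factor. Thresholds for detection and support recovery are studied in [5], [6], [8]. Müller, Bereyhi and Mecklenbräuker [9] proposed measuring each component until its posterior variance is small, which requires a known prior.

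For a fixed design, the corresponding question is Robbins's compound decision problem [10]. The closest predecessor of our work is the theorem of Jiang and Zhang [11]: one estimator of normal means matches the Bayes risk of their empirical distribution, up to a factor $1+o(1)$, once that risk exceeds a polylogarithmic level. Comparisons with an oracle that knows the means up to order appear in [12], [13]. Empirical Bayes problems with sequential components were studied by Karunamuni [14]. More recently, Adusumilli, Gu and Tao [15] have treated estimation after a given adaptive design, and You [16] has used a prior learned from earlier studies to choose a design. In our problem, the design and the estimator must both be learned from the signal itself and within the same budget.

The results are as follows. Let $J^{\rm perm}(\mathbf x)$ be the least error of any sequential allocation policy that knows $\mathbf x$ up to order. For squared error, we construct one policy such that, for every $\mathbf x\in\mathbb R^N$,

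$$
\mathbb E\|\hat{\mathbf x}-\mathbf x\|_2^2\le(1+\epsilon)J^{\rm perm}(\mathbf x)+\Big(\frac{2\log N}{\epsilon}\Big)^{C}(1+\|\mathbf x\|_\infty).
$$

This combines an upper bound (Theorem 1) and a lower bound (Theorem 2) in terms of the same scalar stopping problem. For i.i.d. signals, that problem also bounds every policy that uses linear combinations of components (Theorem 3). Bayes and minimax optimality follow (Corollaries 2 and 3).

The main difficulty is that a vanishing fraction of the entries may determine the error, and these entries must be found before their distribution can be learned. We show that risk functions of sequential rules can be made nearly Lipschitz, and then learn the distribution only as accurately as such functions require.

Several ingredients have earlier sources. Decoupling a budget by a Lagrange multiplier is standard in sensor management [4]. Our exploration phase uses particle resampling [17] and is analyzed like a clustering coreset [18]. The proof of Theorem 3 is a direct-sum embedding, as in [19]. Optimality up to order follows the viewpoint of [20].

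Section II states the model and Section III defines the policies. Section IV gives the guarantees and Section V concludes. Supporting proofs are in the appendices.

## II. Problem Formulation

Let $\mathbf x\in\mathbb R^N$, $N\ge3$. At step $s$, a *linear policy* chooses $\mathbf v_s\in\mathbb R^N$ from its past observations and private randomness, and observes

$$
y_s=\langle \mathbf v_s,\mathbf x\rangle+z_s,
$$

where the $z_s$ are independent standard Gaussians. After finitely many steps it returns $\hat{\mathbf x}$. It is an *allocation policy* if each $\mathbf v_s$ has the form $\sqrt\lambda\,\mathbf e_i$. Dividing by $\sqrt\lambda$ then gives an observation of $x_i$ with variance $1/\lambda$, as in [1]. A *stage* is a batch of measurements chosen together.

Unless stated otherwise, policies satisfy $\sum_s\|\mathbf v_s\|_2^2\le N$ on every run. Other budgets and noise levels reduce to this one by scaling $\mathbf x$. The error is $\mathbb E\|\hat{\mathbf x}-\mathbf x\|_q^q$ for a fixed $q\ge1$. Unlike the cost in [1], it counts all components and not only the support. Uniform sensing achieves error $m_qN$, where $m_q=\mathbb E|z_1|^q$.

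Fix $\epsilon\in(0,1)$ and put

$$
\mathcal L=\frac{2\log N}{\epsilon},\qquad L=\lceil C_0\log N\rceil,\qquad \eta=\frac{\epsilon}{C_0L^3},\qquad \beta=10L\eta,
$$

where $C_0$ is a large constant. All constants depend only on $q$. We write $a\lesssim b$, or $a=\tilde O(b)$, if $a\le\mathcal L^Cb$. For a measure $\mu$, we write $\mu f=\int f\,d\mu$.

We may assume that $N$ exceeds any fixed power of $\mathcal L$ needed below. Otherwise $m_qN\lesssim1$, and the results involving $\epsilon$ hold with uniform sensing.

An event is *negligible* if its probability is at most $N^Ce^{-L/C}$, with $C$ independent of $C_0$. For a Brownian motion $B$, let $Z=\sup_{\eta\le t\le N}|B_t|/\sqrt t$. The reflection principle on dyadic intervals gives $\mathbb P(Z>z)\le C\log N\,e^{-z^2/4}$, so $\{Z>\sqrt L\}$ is negligible.

An estimate within $2\sqrt{L/t}$ of a sample mean based on effort $t\in[\eta,N]$ has error at most $(2\sqrt L+Z)/\sqrt\eta$. By Cauchy–Schwarz, negligible events contribute at most $N^{-3}$ to the risk of such an estimate, or to the mean of an effort bounded by $N$.

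## III. Effort Allocation Policies

### A. Oracle policies

A *scalar rule* observes $Y_t=\xi t+B_t$ until a possibly randomized stopping time $\tau$ and returns an estimate $d$. Its risk and effort functions are

$$
r(\xi)=\mathbb E_\xi|d-\xi|^q,\qquad e(\xi)=\mathbb E_\xi\tau .
$$

For a prior $G$ and $b>0$, define

$$
D(G,b)=\inf\{Gr:\ Ge\le b\},\qquad J^*(\mathbf x)=N\,D(G_{\mathbf x},1),
$$

where $G_{\mathbf x}=N^{-1}\sum_i\delta_{x_i}$. The function $D(G,\cdot)$ is nonincreasing, and it is convex because rules can be mixed.

The second benchmark, $J^{\rm perm}(\mathbf x)$, is the infimum over allocation policies of the error on a uniformly random reordering of $\mathbf x$. These policies may be designed for $\mathbf x$ and may use any number of stages.

We will use the following two-point bound. If $\delta=|\xi-\xi'|$, the relative entropy between the laws of the stopped observations is $\delta^2e(\xi)/2$. Pinsker's inequality therefore gives

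$$
\delta^2e(\xi)\le1\quad\Longrightarrow\quad r(\xi)+r(\xi')\ge\tfrac12(\delta/2)^q. \tag{1}
$$

For $u\in[1,N]$, let $\mathcal T_u$ consist of $u$ and the points $\eta(1+\eta)^j<u$, $j\ge0$. A rule is *regular with cap $u$* if

$$
\tau\in\mathcal T_u,\qquad |d-Y_\tau/\tau|\le\sqrt{L/\tau}.
$$

Such a rule can be run in $|\mathcal T_u|\lesssim1$ stages. The path between grid points is a Brownian bridge whose law does not involve $\xi$, so it can be simulated.

### B. Universal policy

*Exploration.* A *particle* is an index $i$ together with a weight. Begin with one particle of weight $1$ for each index. At level $j=0,1,\dots$, put $h_j=2^{-j}\sqrt{L/\eta}$ and do the following.

1. For each particle, take a fresh measurement of its component with effort $L/h_j^2$. Assign the particle to the cell $[kh_j,(k+1)h_j)$, $k\in\mathbb Z$, containing the observation.
2. Group the occupied cells into classes by total weight $W\in[n,2n)$, for $n=1,2,4,\dots$. For a class of $M$ cells, set
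$$
m=\Big\lfloor\frac{N4^{-j-1}}{LM}\Big\rfloor,\qquad \gamma=\frac{Mnh_j^q}{1+m}. \tag{2}
$$
3. Update each cell. If $m=0$, remove its particles and record mass $W$ at its midpoint. If $1\le m<W$, replace its particles by $m$ independent draws proportional to weight, each with weight $W/m$. If $m\ge W$, keep its particles.

All weights remain at least $1$, and there are at most $L$ classes. Level $j$ therefore has at most $N4^{-j}$ particles and uses effort at most $\eta N$. All particles are removed within $L$ levels, so exploration costs at most $\beta N$.

Let $\hat\mu$ be the recorded measure, which has mass $N$. Set

$$
\Delta=1+A'\sum\gamma,
$$

where the sum is over all levels and classes, and $A'\lesssim1$ is specified in Lemma 3.

*Estimation.* If $\Delta>\beta N$, return the level-0 observations. Otherwise put

$$
u=(\beta N/\Delta)^{2/(q+2)}\in[1,N^{2/3}].
$$

Among regular rules with cap $u$ and $\hat\mu e\le(1-5\beta)N$, choose one that minimizes $\hat\mu r$ to within $1$. The pair $(\hat\mu,u)$ has countably many values, so this choice is measurable.

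Run the rule independently on all components with fresh measurements. If a stage would take this phase's effort above $(1-\beta)N$, abort and return the level-0 observations. The policy always meets the budget and uses $\tilde O(1)$ stages.

## IV. Performance Guarantees

### A. Estimation error for arbitrary signals

The remainder depends on the signal through

$$
\omega(\mathbf x)=1+\min_{S\subseteq\{1,\dots,N\}}\Big(\frac{|S|^2}{N}+\frac{\|\mathbf x_{S^c}\|_2}{\sqrt N}\Big).
$$

This is at most one plus the root mean square amplitude. It is also at most $1+k^2/N$ for $k$-sparse signals of any amplitude. Put $\Omega(w)=w$ for $q\ge2$, and $\Omega(w)=N^{1-q/2}w^{q/2}$ for $1\le q<2$.

**Theorem 1.** *For every $\mathbf x\in\mathbb R^N$, the error $J(\mathbf x)$ of the universal policy satisfies*

$$
J(\mathbf x)\le(1+\epsilon)J^*(\mathbf x)+\mathcal L^C\,\Omega(\omega(\mathbf x)).
$$

*Proof.* Let $\mu_j$ consist of the mass recorded before level $j$, together with the current particles placed at their true values. Thus $\mu_0=NG_{\mathbf x}$, and the last of these measures is $\hat\mu$. Condition on an exploration outcome for which Lemma 3 in Appendix B holds. The other outcomes contribute at most $1$ to the error.

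Suppose that $\Delta\le\beta N$. Since $u^{1+q/2}\Delta=\beta N$, Lemmas 2 and 3 give

$$
\mu'r\le(1+\beta)\mu''r+2\Delta,\qquad \mu'e\le(1+\beta)\mu''e+2\beta N \tag{3}
$$

for any two of these measures and every regular rule with cap $u$. Lemma 1 in Appendix A supplies such a rule with

$$
\mu_0e^\circ\le(1-8\beta)N,\qquad \mu_0r^\circ\le(1+\epsilon/4)J^*(\mathbf x)+\tilde O(\Delta). \tag{4}
$$

By (3), this rule is feasible in the estimation phase. Applying (3) again shows that the chosen rule has $\mu_0e\le(1-2\beta)N$ and

$$
\mu_0r\le(1+\beta)^2\mu_0r^\circ+8\Delta\le(1+\epsilon/2)J^*(\mathbf x)+\tilde O(\Delta). \tag{5}
$$

Its stopping times are independent and at most $N^{2/3}$. Bernstein's inequality bounds the probability of aborting by $\exp(-\beta^2N^{1/3}/3)$, which is negligible.

If $\Delta>\beta N$, the error is at most $Nh_0^q\lesssim\Delta$. In both cases, the conditional error is therefore bounded by the right side of (5).

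Lemma 4 in Appendix B gives $\Delta\lesssim T^{-1}J^*(\mathbf x)+T^2\Omega(\omega(\mathbf x))$. Taking $T$ to be a sufficiently large power of $\lceil\mathcal L\rceil$ completes the proof. ∎

For squared error, neither of the two signal-dependent terms in $\omega$ can be reduced by more than logarithmic factors. The following is proved in Appendix D.

**Proposition 1.** *Let $q=2$ and $1\le k\le N$. Every linear policy has error at least $k^2/(64N)$ on some $k$-sparse signal satisfying*

$$
J^*(\mathbf x)\le\frac1N,\qquad \frac{\|\mathbf x\|_2}{\sqrt N}\le C\sqrt{\log N}\,\Big(1+\frac{k^2}{N}\Big).
$$

### B. Fundamental limits

A policy that knows $\mathbf x$ up to order can reason by elimination. For example, it can stop searching once all nonzero entries have been found. The next theorem, proved in Appendix C, bounds the value of all such reasoning. Let $\kappa(\mathbf x)$ be the number of intervals $[k,k+1)$, $k\in\mathbb Z$, that contain an entry.

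**Theorem 2.** *For every $\mathbf x\in\mathbb R^N$,*

$$
J^*(\mathbf x)\le(1+\epsilon)J^{\rm perm}(\mathbf x)+\mathcal L^C\kappa(\mathbf x).
$$

Since $\omega\le1+\|\mathbf x\|_\infty$ and $\kappa\le\min\{N,2+2\|\mathbf x\|_\infty\}$, Theorems 1 and 2 give instance optimality.

**Corollary 1.** *For every $\mathbf x\in\mathbb R^N$,*

$$
J(\mathbf x)\le(1+3\epsilon)J^{\rm perm}(\mathbf x)+\mathcal L^C\,\Omega(1+\|\mathbf x\|_\infty).
$$

For independent entries, the lower bound has no remainder and covers all linear measurements.

**Theorem 3.** *Let the entries of $\mathbf x$ be i.i.d. with law $G$. Every linear policy with expected total effort at most $bN$ has error at least $ND(G,b)$.*

*Proof.* We turn the policy into a scalar rule. Place the unknown $\xi$ at a uniformly random index $I$ and draw the other entries from $G$.

When the policy requests $\mathbf v$, let $a=v_I$. If $a\ne0$, observe $Y$ for an additional time $a^2$ and divide the increment by $a$. This gives $a\xi+z$ with $z$ standard Gaussian. If $a=0$, generate $z$ privately. Add $\sum_{i\ne I}v_ix_i$ and pass the result to the policy. At the end, return $\hat x_I$.

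When $\xi\sim G$, the simulated run has the correct law and is independent of $I$. Hence $Ge\le b$, and $NGr$ is the error of the policy. ∎

*Remark.* This proof applies to any loss that is a sum over components. In particular, it also bounds the support-restricted cost of [1].

### C. Unknown priors and sparsity levels

**Corollary 2.** *If the entries are i.i.d. with law $G$ and second moment $v^2$, then*

$$
\mathbb E J(\mathbf x)\le(1+2\epsilon)ND(G,1)+\mathcal L^C\,\Omega(1+v).
$$

*Proof.* Take the rule of Lemma 1 for $G$ with $u=N^{2/3}$. By Bernstein's inequality, $G_{\mathbf x}e\le1$ outside a negligible event. Since $J^*\le m_qN$ always, we obtain

$$
\mathbb EJ^*(\mathbf x)\le NGr+1\le(1+\epsilon/4)ND(G,1)+\tilde O(1).
$$

Now apply Theorem 1, using $\mathbb E\omega\le1+v$ and the concavity of $\Omega$. ∎

Consider the Bernoulli–Gaussian prior of [1], with a fixed nondegenerate amplitude distribution and nonzero fraction $p\le1/2$. Every feasible rule has $e(0)\le2$. Applying (1) to amplitudes of magnitude at most $1/\sqrt2$ shows that $D(G,1)/p$ is bounded away from zero.

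Take $q\ge2$ and $\epsilon=1/\log N$. Whenever $Np\ge(\log N)^{C}$, the universal policy then has $1+o(1)$ times the error of the best linear policy that knows the prior. This includes both fixed and vanishing $p$.

**Corollary 3.** *Let $\Theta=\{\mathbf x:\sum_i\psi(x_i)\le k\}$, where $k>0$, $\psi\ge0$ and $\psi(0)=0$. Let $R(\Theta)$ be the minimax error over linear policies. Then*

$$
\sup_\Theta J\le(1+2\epsilon)R(\Theta)+\mathcal L^C\sup_\Theta\Omega(\omega).
$$

*Proof.* Fix $\mathbf x\in\Theta$. Form $\mathbf x'$ by setting to zero the entries with $\psi(x_i)>k\beta^2/L$, of which there are at most $L/\beta^2$. Put $G=(1-\beta)G_{\mathbf x'}+\beta\delta_0$. By Bernstein's inequality, an i.i.d. sample from $G$ lies in $\Theta$ outside a negligible event.

Take a nearly minimax policy. Add one measurement of effort $\eta$ per component, and project each estimate to within $\sqrt{L/\eta}$ of that observation. Theorem 3 gives $ND(G,1+\eta)\le R(\Theta)+2$.

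The rule of Lemma 1 for $G$, with $u=N^{2/3}$, has $e\le N^{2/3}$ and $r\lesssim1$ everywhere. It therefore satisfies

$$
G_{\mathbf x}e\le\frac{1-8\beta}{1-\beta}+\tilde O(N^{-1/3})\le1,\qquad NG_{\mathbf x}r\le(1+\epsilon/2)R(\Theta)+\tilde O(1).
$$

This bounds $J^*(\mathbf x)$, and Theorem 1 finishes the proof. ∎

The corollary covers all $\ell_p$ balls with $0<p<\infty$ and the class of $k$-sparse vectors. For the latter with $k\le N/2$, (1) shows that $\sup_\Theta J^*$ is at least a constant times $k$. For $q\ge2$, one policy is thus asymptotically minimax with the exact constant throughout $(\log N)^C\le k\le N/(\log N)^C$.

## V. Conclusion and Future Work

The error attainable by adaptive allocation on an individual signal is governed by a scalar stopping problem, and its value can be approached without prior knowledge.

Several questions remain. Theorem 2 treats allocation policies only, so its extension to linear policies that know the signal up to order is open. The logarithmic exponents have not been optimized. The estimation phase requires solving a scalar stopping problem with polylogarithmically many steps, whose numerical cost we have not analyzed.

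## Appendix A: Properties of Scalar Rules

The first lemma shows that a small loss of budget causes only a small relative increase in risk, uniformly over priors.

**Lemma 1.** *For every $G$ and $u\in[1,N]$, there is a regular rule with cap $u$ such that $Ge\le1-8\beta$ and*

$$
Gr\le(1+\epsilon/4)D(G,1+\beta)+CL^{q/2}u^{-1-q/2}+N^{-2}.
$$

*Proof.* Start with a rule within $N^{-3}$ of $D(G,1+\beta)$. Replace its stopping time by $\max\{\eta,\min\{\tau,u\}\}$, returning $Y_u/u$ if it is cut short. By Markov's inequality, this adds at most $2L^{q/2}u^{-1-q/2}+N^{-3}$ to the risk. Call the new rule $(\tau,d)$. Its mean effort is at most $b=1+\beta+\eta$.

*Stopping earlier.* Work under $\mathbb P=\int\mathbb P_\xi\,dG(\xi)$, with the private randomness included in $\mathcal F_0$. On bounded time intervals, the law of $Y$ is equivalent to Wiener measure. Martingales in the observation filtration therefore have continuous versions.

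Put $\theta=L^{-2}$ and $s_j=\eta(1+\theta)^j$. Let $\sigma$ be the first $t\ge\eta$ such that

$$
\mathbb P(\tau\le s_{j+2}\mid\mathcal F_t)\ge\tfrac12,\qquad\text{where }t\in[s_j,s_{j+1}).
$$

Then $\sigma\le\tau$ and $\mathbb P(\tau\le(1+3\theta)\sigma\mid\mathcal F_\sigma)\ge1/2$.

If $\sigma\in(s_j,s_{j+1}]$, continuity from the left gives $\mathbb P(\tau>s_{j+2}\mid\mathcal F_\sigma)\ge1/2$. Hence $\mathbb E(\tau-\sigma)\ge\frac\theta2(\mathbb E\sigma-\eta)$, which yields

$$
\mathbb E\sigma\le(1-\theta/4)b. \tag{6}
$$

*Estimating at time $\sigma$.* Put $\bar y=Y_\sigma/\sigma$ and $I=[\bar y-\sqrt{L/\sigma},\bar y+\sqrt{L/\sigma}]$. Define

$$
U=Y_{(1+3\theta)\sigma}-Y_\sigma-3\theta\sigma\bar y,\qquad E=\{\tau\le(1+3\theta)\sigma,\ |U|\le3\sqrt{\theta\sigma L}\}.
$$

For $\xi\in I$, the log-likelihood ratio between continuations with drifts $\xi$ and $\bar y$ is

$$
(\xi-\bar y)U-\tfrac32\theta\sigma(\xi-\bar y)^2.
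$$

On $E$, its absolute value is at most $4$. By Chebyshev's inequality, the bound on $U$ fails with conditional probability at most $1/8$ under each $\xi\in I$.

Call the history at $\sigma$ good if $\mathbb P(\xi\notin I\mid\mathcal F_\sigma)\le1/8$. Bad histories are negligible. For a good history, $\mathbb P(E,\ \xi\in I\mid\mathcal F_\sigma)\ge1/4$, so $E$ has probability at least $e^{-4}/4$ under drift $\bar y$.

In that case, simulate a continuation with drift $\bar y$ conditioned on $E$, and let $d'$ be the resulting estimate projected onto $I$. For $\xi\in I$,

$$
\mathbb E_\xi[|d'-\xi|^q\mid\mathcal F_\sigma]\le4e^8\,\mathbb E_\xi[|d-\xi|^q\mid\mathcal F_\sigma].
$$

For a bad history, put $d'=\bar y$. The risk of $(\sigma,d')$ is then at most $4e^8$ times that of $(\tau,d)$, plus $N^{-3}$.

*Mixing.* Use $(\sigma,d')$ with probability $48\beta/\theta=480\epsilon/C_0$, and $(\tau,d)$ otherwise. By (6), the mean effort is at most $(1-12\beta)b\le1-10\beta$. For large $C_0$, the risk factor is at most $1+\epsilon/4$.

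Finally, round the stopping time up to $\mathcal T_u$ and project the estimate onto the interval required for regularity. Effort grows by a factor of at most $1+\eta$. On $\{Z\le\sqrt L\}$, the projection does not increase the error. ∎

For $A>0$, let $\mathcal H_A$ be the set of functions $f\ge0$ satisfying

$$
f(\xi')\le(1+\eta)f(\xi)+A|\xi-\xi'|^q\qquad\text{for all }\xi,\xi'.
$$

**Lemma 2.** *There is $A\lesssim1$ such that, for every regular rule with cap $u$, both $r+1/N$ and $u^{-1-q/2}(e+1/N)$ belong to $\mathcal H_A$.*

*Proof.* Let $\delta=|\xi-\xi'|>0$ and $t^*=\eta^2/(100L\delta^2)$, and write $Y_t=\xi't+B_t$. On $\{\tau\le t^*,\ |B_\tau|\le\sqrt{L\tau}\}$,

$$
\frac{d\mathbb P_{\xi'}}{d\mathbb P_\xi}=\exp\big((\xi'-\xi)B_\tau+\delta^2\tau/2\big)\le1+\eta/4 .
$$

Also $|d-\xi'|^q\le(1+\eta/4)|d-\xi|^q+(C\delta/\eta)^q$. This event therefore contributes at most $(1+\eta)r(\xi)+\tilde O(\delta^q)$ to $r(\xi')$, and at most $(1+\eta)e(\xi)$ to $e(\xi')$.

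On $\{\tau>t^*,\ |B_\tau|\le\sqrt{L\tau}\}$, regularity gives

$$
|d-\xi'|\le20L\delta/\eta,\qquad \tau\le u(u/t^*)^{q/2}\lesssim u^{1+q/2}\delta^q.
$$

The remaining event contributes at most $N^{-3}\le\eta/N$, which is absorbed by the added $1/N$. ∎

## Appendix B: Accuracy of the Exploration Phase

Take $A$ from Lemma 2 and set $A'=32\cdot3^qAL/\eta^2$. The measures $\mu_j$ are those in the proof of Theorem 1.

**Lemma 3.** *Outside a negligible event, every level-$j$ observation is within $h_j$ of its true value, and*

$$
\mu_jf\le(1+\beta)\mu_{j'}f+\Delta\qquad\text{for all }j,j'\text{ and all }f\in\mathcal H_A.
$$

*Proof.* The first assertion follows from a union bound over at most $2N$ observations. When it holds, the true values in a cell lie, together with its midpoint, in an interval of length $3h_j$.

Consider a resampled cell, with normalized measures $\nu$ before resampling and $\hat\nu$ after. Generate the draws by applying the quantile function of $\nu$ to $m$ uniform variables. Divide $(0,1)$ into $K=\max\{1,\lfloor\eta^2m/L\rfloor\}$ equal intervals. By Chernoff's bound, outside a negligible event each receives between $(1-\eta)m/K$ and $(1+\eta)m/K$ draws. For $K=1$ this is automatic.

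The images of these intervals under the quantile function have diameters $\ell_k$ with $\sum_k\ell_k\le3h_j$. Since $q\ge1$, we have $\sum_k\ell_k^q\le(3h_j)^q$. On the $k$th image, $\sup f\le(1+\eta)\inf f+A\ell_k^q$. Summing gives

$$
\hat\nu f\le(1+3\eta)\nu f+2A(3h_j)^q/K,
$$

and the same inequality with $\nu$ and $\hat\nu$ exchanged. Both hold for all $f\in\mathcal H_A$ at once. They also hold for unchanged cells, and for removed cells with $K=1$.

Now use $1/K\le4L/(\eta^2(1+m))$, multiply by $W<2n$, and sum over cells. Consecutive measures then satisfy the comparison in both directions, with factor $1+3\eta$ and additive term $(A'/2)\sum\gamma$, summed over that level's classes. Iterate over at most $L$ levels, using $(1+3\eta)^L\le1+\beta\le2$. ∎

The next lemma shows that exploration is inaccurate only when the oracle error or the remainder is large.

**Lemma 4.** *There is $T_0\lesssim1$ such that, on the event of Lemma 3, every integer $T\ge T_0$ satisfies*

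$$
\Delta\lesssim T^{-1}J^*(\mathbf x)+T^2\,\Omega(\omega(\mathbf x)).
$$

*The implied factor does not depend on $T$.*

*Proof.* Take the class with the largest $\gamma$, with parameters $j,M,n$ and $h=h_j$. Then $\Delta\lesssim1+\gamma$. From (2) and $Mn\le N$,

$$
\gamma\le Nh^q,\qquad \gamma\lesssim M^2nh^{q-2}/N. \tag{7}
$$

*Case 1: $M^2n\le T^2N\omega$.* For $q\ge2$, the second bound and $h\le h_0\lesssim1$ give $\gamma\lesssim T^2\omega$. For $q<2$, take the geometric mean of the two bounds with weights $1-q/2$ and $q/2$. The powers of $h$ cancel, giving $\gamma\lesssim T^2\Omega(\omega)$.

*Case 2: $M^2n>T^2N\omega$.* Here $M>T^2$. A minimizing set $S$ in the definition of $\omega$ has $|S|^2\le N\omega$ and $\|\mathbf x_{S^c}\|_2^2\le N\omega^2$. Since $n\ge1$, it follows that $|S|\le Mn/T\le Mn/4$.

Put $y^2=4N\omega^2/(Mn)$. At most $Mn/2$ entries exceed $y$ in magnitude. Exploration moves mass by a total distance of at most $\sum_l3h_l\le6h_0$. Hence at least $M/2$ cells of the class have midpoints in $[-R,R]$, where $R=y+8h_0$.

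Order these cells and divide them into consecutive groups of $2T$, discarding any remainder. There are at least $M/(8T)$ groups. In at least half of them, the midpoints span at most $32TR/M$. In each such group, pair the $k$th cell with the $(k+T)$th for $1\le k\le T$, and match mass $n$ from one with mass $n$ from the other.

This matches two disjoint parts of $\mu_j$, each of mass at least $Mn/16$. Matched points are at distances between $Th/2$ and $\delta=64TR/M$. Since $M^3n\ge T^4N$ and $M^3n/y^2\ge T^4N/4$,

$$
\frac{Mn}{\delta^2}\ge\frac{T^2N}{4096(8+128h_0^2)}\ge64N
$$

once $T\ge Ch_0$.

Consider any scalar rule with $\mu_je\le2N$. The set where $e>\delta^{-2}$ has $\mu_j$-mass at most $2N\delta^2\le Mn/32$. Applying (1) to the remaining matched pairs gives

$$
\mu_jr\ge\frac{Mn}{64}(Th/4)^q\ge T\gamma/C. \tag{8}
$$

If $\Delta\le\beta N$, use the rule in (4). By (3), it has $\mu_je\le N$ and $\mu_jr\lesssim J^*+\Delta$. Neither (3) nor (4) depends on the present lemma. If $\Delta>\beta N$, use $\tau=1$ and $d=Y_1$, for which $\mu_jr=m_qN\lesssim\Delta$.

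In both cases, (8) gives $T\gamma\lesssim J^*+1+\gamma$. For large enough $T_0\lesssim1$, this implies $\gamma\lesssim(J^*+1)/T$. ∎

## Appendix C: Proof of Theorem 2

Let $G=G_{\mathbf x}$. Write $Q$ for the model in which the entries are a uniformly random reordering of $\mathbf x$, and $P$ for the model in which they are i.i.d. from $G$. The relative entropy between these models may be of order $N$. We show that only a small part of it affects observations at any given precision.

An allocation policy may be viewed as reading successive increments of paths $Y^i$. Write $\mathcal T_N=\{t_0<\dots<t_K\}$. Advance every path to $t_0$ at the start, and thereafter to the next grid point whenever more data are needed. Simulating bridges preserves the policy's output, and the total effort becomes at most $(1+2\eta)N$. Let $J_Q$ be its error under $Q$.

### 1) A discretized stopping problem

For each $j$, divide the line into windows of width $\delta_j=1/\sqrt{Lt_j}$. For each window $W$ containing an entry, choose $a_W\in\overline W$ minimizing $\int_W|\xi-a|^q\,dG$.

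Subdivide $W$ at distances $N^{-2}(1+\eta)^l$, $l\ge0$, on both sides of $a_W$. This gives $\tilde O(1)$ pieces. The piece $I_j(\xi)$ containing $\xi$ has diameter at most $\eta|\xi-a_W|+2N^{-2}$. Define

$$
H_j=(16L/t_j)^{q/2},\qquad \ell_j(d,\xi)=\min\{\operatorname{dist}(d,I_j(\xi))^q,\ H_j\}\le|d-\xi|^q.
$$

Let $b=1+\beta$, and let $-c\le0$ be a subgradient of $D(G,\cdot)$ at $b$. Let $V$ be the least Bayes cost of a grid rule that pays $\ell_j(d,\xi)+ct_j$ when it stops at $t_j$. We claim that

$$
(1+C\eta)V\ge D(G,b)+cb-1/N. \tag{9}
$$

Given a grid rule, put $\bar y=Y_\tau/\tau$. Let $d'$ be the projection of $d$ onto the interval of radius $2\sqrt{L/\tau}$ about $\bar y$. Call a window *near* if it comes within $\sqrt{L/\tau}$ of $\bar y$. Outside a negligible event, the window of $\xi$ is near. It then lies in the projection interval, so $\operatorname{dist}(d',I_j(\xi))^q\le\ell_j(d,\xi)$.

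The likelihood varies by a factor of at most $e^2$ across a near window. By the choice of $a_W$,

$$
\mathbb E[|\xi-a_W|^q;\ \xi\in W\mid\mathcal F_\tau]\le e^2\,\mathbb E[|\xi-d'|^q;\ \xi\in W\mid\mathcal F_\tau].
$$

In the $L^q$ norm restricted to the event that the window is near, Minkowski's inequality now gives

$$
\|\xi-d'\|\le(\mathbb E\ell)^{1/q}+e^2\eta\|\xi-d'\|+2N^{-2}.
$$

Thus $(\tau,d')$ has risk at most $(1+C\eta)\mathbb E\ell+1/N$. By the choice of $c$, it also satisfies $Gr+cGe\ge D(G,b)+cb$. This proves (9).

### 2) Finite labels at each precision

Fix $j$, put $v=t_j^{-1/2}$, and let $\phi_s$ be the centered Gaussian density with standard deviation $s$. For $z\in\delta_j\mathbb Z$ with $|z-\xi|\le v\sqrt L$, set

$$
w_\xi(z)=(1-N^{-5})\,\delta_j\,\phi_{v/\sqrt2}(z-\xi).
$$

Poisson summation gives $\sum_{z\in\delta_j\mathbb Z}\delta_j\phi_s(z-a)=1+O(e^{-L})$, uniformly in $a$ and $s\ge v/2$. Combining this with the Gaussian tail bound and the identity

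$$
\phi_{v/\sqrt2}(z-\xi)\,\phi_{v/\sqrt2}(y-z)=\phi_v(y-\xi)\,\phi_{v/2}\big(z-\tfrac{\xi+y}2\big),
$$

we obtain

$$
1-N^{-4}\le\sum_zw_\xi(z)\le1,\qquad \sum_zw_\xi(z)\phi_{v/\sqrt2}(y-z)\le\phi_v(y-\xi).
$$

We may therefore generate $Y_{t_j}/t_j$ exactly as follows. With probability $w_\xi(z)$, give the component the label $(z,I_j(\xi))$ and draw from $\mathcal N(z,v^2/2)$. Otherwise, give it the exceptional label $(*,\xi)$ and draw from the normalized residual density. Given the label, the path on $[0,t_j]$ is independent of $\xi$.

At most $\kappa(2+1/\delta_j)$ windows contain entries. Hence there are $\tilde O(\kappa(1+\sqrt{t_j}))$ ordinary labels.

Let $\mathbf n=(n_a)$ be the vector of label counts. Its means $\nu_a$ are the same under $P$ and $Q$. Under $Q$, each $n_a$ is a sum of independent indicators, one for each entry of $\mathbf x$, so $\mathbb E_Qn_a^2\le\nu_a^2+\nu_a$. Jensen's inequality under the size-biased law gives

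$$
\mathbb E_Q[n_a\log(n_a/\nu_a)]\le\nu_a\log(1+1/\nu_a)\le\min\{1,\sqrt{\nu_a}\}.
$$

Under $P$, the counts are independent Poisson variables conditioned on their sum. Thus $P(\mathbf n)\ge\prod_ae^{-\nu_a}\nu_a^{n_a}/n_a!$. For $1\le n\le N$, we have $\log n!\le n\log n-n+1+\log N$. Therefore

$$
\mathbb E_Q\log\frac1{P(\mathbf n)}\le L\sum_a\min\{1,\sqrt{\nu_a}\}\lesssim\kappa(1+\sqrt{t_j}). \tag{10}
$$

The last step uses that there are at most $N$ exceptional labels, each with $\nu_a\le N^{-3}$.

### 3) Comparing predictions

Keep $j$ fixed. For the analysis only, enlarge the history as follows.

- Reveal the policy's randomness at the start.
- When the policy asks to advance a component beyond $t_j$, first reveal its label. Then disclose its value and its entire later path.
- After all estimates are announced, reveal one at a time the labels of the components that ended at $t_j$.

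Call a step *coarse* if it reveals a label or a grid observation at a time at most $t_j$.

Given $\mathbf n$ and the data of the fully disclosed components, the remaining labels are uniformly arranged under both $P$ and $Q$. Their early paths are generated from those labels in the same way. Consequently, at each coarse step with history $\mathcal G$,

$$
Q(\cdot\mid\mathcal G,\mathbf n)=P(\cdot\mid\mathcal G,\mathbf n).
$$

By Bayes' rule, the expected relative entropy of this law from $P(\cdot\mid\mathcal G)$ equals the $Q$-expected increase in $\log P(\mathbf n\mid\mathcal G)$.

The other steps leave $P(\mathbf n\mid\mathcal G)$ unchanged, because the relevant label is already known and components are independent under $P$. Telescoping gives

$$
\mathbb E_Q\sum_{\text{coarse steps}}\mathrm{KL}\big(Q(\cdot\mid\mathcal G,\mathbf n)\,\|\,P(\cdot\mid\mathcal G)\big)\le\mathbb E_Q\log\frac1{P(\mathbf n)}. \tag{11}
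$$

For $0\le f\le H$ and $0<\theta<1$, we have $\log P'e^{-\theta f/H}\le-(1-\theta)\theta P'f/H$. The variational formula for relative entropy then gives

$$
Q'f\ge(1-\theta)P'f-(H/\theta)\,\mathrm{KL}(Q'\|P').
$$

Take $\theta=\eta/(2K+2)$. Since $q\ge1$ and $t_j\ge\eta$, we have $H_j(1+\sqrt{t_j})\lesssim1$.

Suppose that at each coarse step a function of its outcome, with values in $[0,H_j]$, is chosen from the history. By (10) and (11),

$$
\mathbb E_Q\sum f\ge(1-\theta)\,\mathbb E_Q\sum\mathbb E_P[f\mid\mathcal G]-\rho,\qquad \rho\lesssim\kappa, \tag{12}
$$

where $\rho$ does not depend on $j$.

### 4) Summing over precisions

Let $V_j(y)\in[0,H_j]$ be the optimal remaining cost in the problem of part 1, given $Y_{t_j}=y$. Define the following expectations under $Q$:

- $b_j$ is the sum, over components reaching $t_j$, of the $P$-prediction of $V_j(Y^i_{t_j})$ just before that observation;
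- $l_j$ is the total error of the components ending at $t_j$;
- $s_j$ is the effort spent advancing components from $t_j$ to $t_{j+1}$.

Put $b_{K+1}=s_K=0$. Under $P$, the predictions in (12) are the scalar Bayesian predictions, since the component concerned has not yet had its label revealed.

Apply (12) to $V_j$ at the observations at time $t_j$. Apply it also to $\ell_j(\hat x_i,\cdot)$ at the final label revelations, noting that this loss is a function of the label. Bellman's inequality bounds $V_j$ by the predicted cost of stopping and by the predicted cost of continuing. Hence

$$
(1-\theta)b_j-\rho\le\frac{l_j+\rho}{1-\theta}+cs_j+b_{j+1}.
$$

It follows that $(1-\theta)^2b_j\le l_j+cs_j+b_{j+1}+2\rho$. Iterating, and using $NV=cNt_0+b_0$, gives

$$
(1-\eta)NV\le J_Q+c(1+2\eta)N+\tilde O(\kappa).
$$

Combine this with (9). Since $\beta=10L\eta$, we have $(1-\eta)b/(1+C\eta)\ge1+2\eta$, so the terms containing $c$ can be dropped. Thus

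$$
ND(G,1+\beta)\le(1+C\eta)J_Q+\tilde O(\kappa).
$$

Lemma 1 with $u=N$ gives $J^*(\mathbf x)\le(1+\epsilon/4)ND(G,1+\beta)+1$. Taking the infimum over policies proves the theorem. ∎

## Appendix D: Proof of Proposition 1

Put $\delta^2=k/(2N)$ and $a=C\sqrt{\log N}$, with $C$ large. For $i\le k$, choose $x_i$ independently and uniformly from $\{a+ia\delta,\ a+ia\delta+\delta\}$. Set the other entries to zero.

The simulation in Theorem 3, applied at a fixed index $i\le k$, produces a scalar rule. The mean efforts of these $k$ rules sum to at most $N$, so at least $k/2$ of them have mean effort at most $\delta^{-2}$. By (1), each of these has Bayes risk at least $\delta^2/16$. Some realization of $\mathbf x$ therefore has error at least $k^2/(64N)$.

For any realization, consider the following scalar rule. Observe for time $1/2$, and return zero if the sample mean is below $a/2$. Otherwise, observe for an additional time $N/(4k)$ and return the entry value of $\mathbf x$ nearest to the new sample mean.

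Each decision is wrong with probability at most $2N^{-c'C^2}$, for an absolute constant $c'>0$. All errors are at most $a+2ka\delta$ in magnitude. For large $C$, the rule has $NG_{\mathbf x}e\le N$ and $NG_{\mathbf x}r\le1/N$. Finally, $\|\mathbf x\|_2\le\sqrt k\,(a+2ka\delta)$ gives the stated norm bound. ∎
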